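\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\no}[1]{\left\Vert #1\right\Vert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\PX}{\mathbb{P}_{\mathbf{X}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Lin}{Lin}

\title[Ergodicity of $S\alpha S$ processes on groups]{A Short Proof of the Ergodicity Criterion for Symmetric Stable Processes on Groups}
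\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Avraham-Re'em's theorem that ergodicity and weak-mixing coincide for stationary symmetric $\alpha$-stable processes on a countable amenable group, and that for $\alpha<2$ they hold exactly when the Rosiński minimal spectral representation is null. The proof consists of three elementary covariance inequalities and the weak form of the mean ergodic theorem. With a different choice of averages it applies to every countable group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Fix a countable group $G$ and a number $\alpha\in(0,2]$. A family $\X=(X_g)_{g\in G}$ of real random variables is a \emph{symmetric $\alpha$-stable} ($S\alpha S$) \emph{$G$-process} if for each finite real linear combination $\phi$ of its members there is a number $\no{\phi}_\alpha\geq0$ with
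\begin{equation}\label{eq:stable}
\E\,e^{it\phi}=\exp\left(-|t|^\alpha\no{\phi}_\alpha^\alpha\right),\quad t\in\mathbb{R}.
\end{equation}
The case $\alpha=2$ is the Gaussian one. We call $\X$ \emph{stationary} when the law of $(X_{gh})_{h\in G}$ does not depend on $g\in G$.

Ergodicity and weak-mixing are recalled in Definition \ref{def:erg}. Their equivalence for stable processes goes back to Podgórski \& Weron \cite{podgorski,podwer} on $\mathbb{Z}$ and $\mathbb{R}$, and to Wang, P.~Roy \& Stoev \cite{wrs} in higher dimensions. The first theorem that we reprove is \cite[Theorem~1.1]{ar}.

\begin{theorem}[Avraham-Re'em]\label{thm:ewm}
For a stationary $S\alpha S$ process indexed by a countable amenable group, $0<\alpha\leq2$, ergodicity and weak-mixing are equivalent.
\end{theorem}

The main theorem says when these properties hold. By a \emph{$G$-system} $G\overset{\f a}{\curvearrowright}(\Omega,\mu)$ we mean a measurable left action on a $\sigma$-finite measure space that preserves the sets of measure zero. It is \emph{null} if there is no $\f a$-invariant probability measure $\nu\ll\mu$. Given measurable signs $c_g:\Omega\to\{\pm1\}$ with $c_{gh}=c_g\cdot(c_h\circ\f a_g^{-1})$, the linear isometries
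\begin{equation}\label{eq:u}
\f u_gf=c_g\left(\frac{d\mu\circ\f a_g^{-1}}{d\mu}\right)^{1/\alpha}f\circ\f a_g^{-1}
\end{equation}
of the real space $L^\alpha(\mu)$ satisfy $\f u_g\f u_h=\f u_{gh}$.\footnote{Formula \eqref{eq:u} is often written with $\f a_g$ in place of $\f a_g^{-1}$. This is a matter of the side on which $G$ acts, and it has no effect on the invariant measures.} A \emph{Rosiński spectral representation} of $\X$ consists of these data and a function $f_0\in L^\alpha(\mu)$ such that the functions $f_g:=\f u_gf_0$ satisfy
\begin{equation}\label{eq:rep}
\no{{\textstyle\sum_g}t_gX_g}_\alpha^\alpha=\int_\Omega\left|{\textstyle\sum_g}t_gf_g\right|^\alpha d\mu
\end{equation}
for all finitely supported real $(t_g)$. Equivalently, $\X$ has the law of $\left(\int f_g\,dM_\alpha\right)_{g\in G}$ for an $S\alpha S$ random measure $M_\alpha$ with control measure $\mu$.

We call the representation \emph{null} if its $G$-system is null. It has \emph{full support} if the sets $\{f_g\neq0\}$ cover $\Omega$ modulo $\mu$, and it is \emph{minimal} if, in addition, the ratios $f_g/f_h$ generate the $\sigma$-algebra modulo $\mu$. Rosiński proved that every stationary $S\alpha S$ process with $\alpha<2$ has a minimal representation of this form (\cite[Theorem~3.1]{rosinski}; see \cite[\S4.3]{proy} for countable groups). This fact gives the last sentence of the next theorem its meaning, and it is not otherwise used.

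\begin{theorem}[Avraham-Re'em; Mj, P.~Roy \& Sarkar]\label{thm:main}
Let $\X$ be a stationary $S\alpha S$ process indexed by a countable amenable group, given with a Rosiński spectral representation.
\begin{enumerate}
\item If the representation is null, then $\X$ is weakly-mixing.
\item If $\X$ is ergodic, $\alpha<2$ and the representation has full support, then the representation is null.
\end{enumerate}
In particular, for $\alpha<2$, each of ergodicity and weak-mixing of $\X$ is equivalent to its Rosiński minimal spectral representation being null.
\end{theorem}

This statement contains \cite[Theorems~1.2 and~1.3]{ar}. The equivalence of weak-mixing and nullity was obtained independently in \cite{mrs}. The earlier cases are due to Samorodnitsky \cite{samorodnitsky} for $\mathbb{Z}$ and $\mathbb{R}$, and to Wang, P.~Roy \& Stoev \cite{wrs} for $\mathbb{Z}^d$ and $\mathbb{R}^d$.

On a non-amenable group, weak-mixing is understood as ergodicity of the diagonal action on two independent copies of the process. Our proof needs only a change of averages to give the following.

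\begin{theorem}\label{thm:all}
Theorems \ref{thm:ewm} and \ref{thm:main} hold for every countable group.
\end{theorem}

\begin{remark}
Avraham-Re'em \& E.~Roy \cite{arroy} recently proved that ergodicity implies weak-mixing for all infinitely divisible stationary processes that are separable in probability, on arbitrary groups, by way of a nullity criterion for the Lévy measure. This already covers the first half of Theorem \ref{thm:all} and is a close relative of the second. What we offer is the proof, and we claim no priority for the statements.
\end{remark}

\subsection*{About the proofs}

In \cite{ar}, Theorem \ref{thm:ewm} is derived from the Ryll-Nardzewski Fixed Point Theorem, the Dye--Douglass criterion and a lemma of Podgórski \& Weron. Theorem \ref{thm:main} further requires a positive-null decomposition, built with the Komlós Theorem, and a refinement of Gross' mixing criterion \cite{gross}. The proof in \cite{mrs} combines Gross' criterion with truncations, the Maharam extension and a pointwise ergodic theorem. The route of \cite{arroy} goes through the Maruyama representation and an ergodicity criterion for Poisson suspensions. Its nullity condition concerns the Lévy measure, which is tied to the Rosiński representation by the Maharam extension \cite{eroy}.

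None of these tools is needed here. If $\phi$ and $\psi$ are represented by $f$ and $f'$, then the number $r=\int|ff'|^{\alpha/2}d\mu$ is an inner product in $L^2(\mu)$. Shifting $\phi$ turns it into a matrix coefficient of the Koopman representation of the $G$-system, and that representation has no invariant vector exactly when the system is null. The covariance of $e^{i\phi}$ and $e^{i\psi}$ is at most $2r$ in absolute value, which gives one half of Theorem \ref{thm:main}. The covariance of $\cos\phi$ and $\cos\psi$ is at least a multiple of $r^2$, which gives the other half. The same covariance of cosines also dominates the square of the covariance of exponentials, and this is all that Theorem \ref{thm:ewm} requires.

Several ingredients have a history. Testing ergodic properties on exponentials is the method of \cite{chw,podgorski}. The quantity $r$ and the upper bound by $2r$ are in Pipiras, Taqqu \& Abry \cite[Lemma~3.1]{pta}, who credit the bound to Delbeke \& Segers. That the cosines are non-negatively correlated is a case of a theorem of Koldobsky \& Montgomery-Smith \cite[Theorem~1]{kms}, and our two lower bounds are quantitative forms of it. The second of them rests on the strict parallelogram inequality in $L^\alpha$, familiar from Lamperti's work \cite{lamperti}. The closest model for our strategy is Kabluchko \& Schlather \cite{ks}, who used non-negative correlations to pass from ergodicity to weak-mixing for max-infinitely divisible processes on $\mathbb{Z}$. Everything we use from these sources is proved below.

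\subsection*{Notations and general settings}

Until Section \ref{sec:all}, $G$ is amenable and $(F_N)$ is an arbitrary Følner sequence, that is, a sequence of non-empty finite subsets of $G$ with $|hF_N\triangle F_N|/|F_N|\to0$ for each $h\in G$. We write
\[
\Av_N w(g)=\frac1{|F_N|}\sum_{g\in F_N}w(g),
\]
the averaged variable being always $g$. Limits are taken as $N\to\infty$.

We realize $\X$ as the coordinate process on $(\mathbb{R}^G,\PX)$, where $\PX$ is its law. The real linear span of the coordinates is $\Lin(\X)$, and its elements are denoted by $\phi,\psi$. Complex functions in $L^2(\PX)$ are denoted by $\Phi,\Psi$, and $\Cov(\Phi,\Psi)=\E(\Phi\overline\Psi)-\E\Phi\,\overline{\E\Psi}$.

\section{Matrix coefficients on amenable groups}

The only ergodic theorem we need is von Neumann's, and only in the weak topology.

\begin{lemma}[Weak Mean Ergodic Theorem]\label{lem:met}
Let $\pi$ be a unitary representation of $G$, and let $P$ be the orthogonal projection onto its invariant vectors. Then, for all vectors $\xi$ and $\eta$,
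\[
\Av_N\ip{\pi_g\xi}{\eta}\longrightarrow\ip{P\xi}{\eta}.
\]
\end{lemma}

\begin{proof}
The sequence $\xi_N=\Av_N\pi_g\xi$ is bounded, so it suffices to show that each weak subsequential limit $\zeta$ equals $P\xi$. For $h\in G$ we have $\no{\pi_h\xi_N-\xi_N}\leq\no{\xi}|hF_N\triangle F_N|/|F_N|\to0$, so $\zeta$ is invariant. Since $P\xi_N=P\xi$ for all $N$, we get $\zeta=P\zeta=P\xi$.
\end{proof}

\section{Ergodic properties of $S\alpha S$ processes}\label{sec:erg}

\subsection{Preliminaries}

Let $\X$ be a stationary $S\alpha S$ $G$-process. The shifts $(\lambda_g\Phi)(x)=\Phi\left((x_{gh})_{h\in G}\right)$ form a unitary representation of $G$ on $L^2(\PX)$. The same formula acts on $\Lin(\X)$, where $\lambda_gX_h=X_{gh}$.

\begin{definition}[Ergodicity and weak-mixing]\label{def:erg}
The process $\X$ is \emph{ergodic} if the only $\lambda$-invariant elements of $L^2(\PX)$ are the constants. By Lemma \ref{lem:met} this is the same as
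\begin{equation}\label{eq:erg}
\Av_N\Cov(\lambda_g\Phi,\Psi)\longrightarrow0\quad\text{for all }\Phi,\Psi\in L^2(\PX).
\end{equation}
It is \emph{weakly-mixing} if, along every Følner sequence,
\begin{equation}\label{eq:wm}
\Av_N\left|\Cov(\lambda_g\Phi,\Psi)\right|\longrightarrow0\quad\text{for all }\Phi,\Psi\in L^2(\PX).
\end{equation}
\end{definition}

Thus weak-mixing implies ergodicity.

\begin{lemma}\label{lem:dense}
It is enough to check \eqref{eq:wm} for $\Phi=e^{i\phi}$ and $\Psi=e^{i\psi}$ with $\phi,\psi\in\Lin(\X)$.
\end{lemma}

\begin{proof}
Since $|\Cov(\lambda_g\Phi,\Psi)|\leq\no{\Phi}_2\no{\Psi}_2$ uniformly in $g$, the convergence in \eqref{eq:wm} passes to the closed linear span in each variable. The exponentials span a dense subspace. Indeed, if $\Phi$ is orthogonal to all of them, then each finite-dimensional marginal of the complex measure $\Phi\,d\PX$ has zero Fourier transform, so $\Phi=0$.
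\end{proof}

For $\phi,\psi\in\Lin(\X)$ we use throughout the abbreviations
\[
a=\no{\phi-\psi}_\alpha^\alpha,\qquad b=\no{\phi+\psi}_\alpha^\alpha,\qquad s=\no{\phi}_\alpha^\alpha+\no{\psi}_\alpha^\alpha.
\]
From \eqref{eq:stable} and $2\cos\phi\cos\psi=\cos(\phi-\psi)+\cos(\phi+\psi)$ we have
\begin{equation}\label{eq:cov}
\Cov(e^{i\phi},e^{i\psi})=e^{-a}-e^{-s},\qquad
\Cov(\cos\phi,\cos\psi)=\tfrac12\left(e^{-a}+e^{-b}\right)-e^{-s}.
\end{equation}

\subsection{Ergodicity implies weak-mixing}

The following inequality uses no spectral representation.

\begin{lemma}\label{lem:cos}
For $0<\alpha\leq2$ and $\phi,\psi\in\Lin(\X)$,
\[
\left|\Cov(e^{i\phi},e^{i\psi})\right|^2\leq2\Cov(\cos\phi,\cos\psi).
\]
\end{lemma}

\begin{proof}
For $t\geq0$ and $\tau=t^\alpha$,
\[
0\leq\E\left[(1-\cos t\phi)(1-\cos t\psi)\right]
=1-e^{-\tau\no{\phi}_\alpha^\alpha}-e^{-\tau\no{\psi}_\alpha^\alpha}+\tfrac12\left(e^{-\tau a}+e^{-\tau b}\right).
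\]
The right-hand side vanishes at $\tau=0$, so its derivative there is non-negative. This says that $a+b\leq2s$. Hence, by \eqref{eq:cov},
\[
2\Cov(\cos\phi,\cos\psi)\geq e^{-a}+e^{a-2s}-2e^{-s}=e^{a}\left(e^{-a}-e^{-s}\right)^2\geq\left(e^{-a}-e^{-s}\right)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ewm}]
Let $\X$ be ergodic and $\phi,\psi\in\Lin(\X)$. By the Cauchy--Schwarz inequality, Lemma \ref{lem:cos} for the pair $\lambda_g\phi,\psi$, and \eqref{eq:erg},
\[
\left(\Av_N\left|\Cov(\lambda_ge^{i\phi},e^{i\psi})\right|\right)^2\leq2\Av_N\Cov(\lambda_g\cos\phi,\cos\psi)\longrightarrow0.
\]
By Lemma \ref{lem:dense}, $\X$ is weakly-mixing. The converse was noted above.
\end{proof}

\section{Ergodic properties via the spectral representation}\label{sec:spec}

Now fix a Rosiński spectral representation of $\X$. We say that $f=\sum t_hf_h$ \emph{represents} $\phi=\sum t_hX_h$. In that case $\f u_gf$ represents $\lambda_g\phi$.

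\subsection{Two covariance bounds}

\begin{lemma}\label{lem:bounds}
Let $f,f'$ represent $\phi,\psi\in\Lin(\X)$, and put $r=\int_\Omega|ff'|^{\alpha/2}d\mu$. Then
\begin{align}
\left|\Cov(e^{i\phi},e^{i\psi})\right|&\leq2r,\label{eq:upper}\\
\left(1-\tfrac\alpha2\right)r^2&\leq se^{s}\Cov(\cos\phi,\cos\psi).\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
Put $\beta=\alpha/2\in(0,1]$, and let $x,y\in\mathbb{R}$. Squaring the triangle inequalities
\[
\left||x|^\beta-|y|^\beta\right|\leq|x-y|^\beta\leq|x|^\beta+|y|^\beta
\]
gives $\left||x-y|^\alpha-|x|^\alpha-|y|^\alpha\right|\leq2|xy|^\beta$. Substituting $f,f'$ and integrating, we get $|a-s|\leq2r$ from \eqref{eq:rep}. Since $|e^{-a}-e^{-s}|\leq|a-s|$, this proves \eqref{eq:upper}.

For \eqref{eq:lower}, let $|y|\leq|x|$ with $x\neq0$. We use the concavity of $t\mapsto t^\beta$ twice, first at a midpoint and then through the tangent line at $x^2$:
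\[
\tfrac12\left(|x-y|^\alpha+|x+y|^\alpha\right)\leq(x^2+y^2)^\beta\leq|x|^\alpha+\beta|x|^{\alpha-2}y^2\leq|x|^\alpha+\beta|y|^\alpha.
\]
By symmetry, for all real $x,y$ the left-hand side is at most $|x|^\alpha+|y|^\alpha-(1-\beta)\min(|x|,|y|)^\alpha$. Integration gives
\[
\tfrac12(a+b)\leq s-(1-\beta)m,\qquad\text{where }m=\int_\Omega\min(|f|,|f'|)^\alpha d\mu.
\]
By \eqref{eq:cov} and the convexity of the exponential,
\[
\Cov(\cos\phi,\cos\psi)\geq e^{-(a+b)/2}-e^{-s}\geq(1-\beta)e^{-s}m.
\]
Finally, $|ff'|=\min(|f|,|f'|)\max(|f|,|f'|)$, so $r^2\leq ms$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Characterization of weak-mixing}

Let $\pi$ be the Koopman representation of the $G$-system on $L^2(\mu)$,
\[
\pi_g\xi=\left(\frac{d\mu\circ\f a_g^{-1}}{d\mu}\right)^{1/2}\xi\circ\f a_g^{-1},
\]
and let $P$ be the projection onto its invariant vectors. The measure $|\pi_g\xi|^2d\mu$ is the image of $|\xi|^2d\mu$ under $\f a_g$. This gives the standard correspondence (cf.\ \cite{dkr}): an invariant unit vector $\xi$ yields the invariant probability measure $|\xi|^2d\mu$, and an invariant probability measure $\nu\ll\mu$ yields the invariant unit vector $\sqrt{d\nu/d\mu}$.

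By \eqref{eq:u} we have $|\f u_gf|^{\alpha/2}=\pi_g|f|^{\alpha/2}$. Therefore, when $f,f'$ represent $\phi,\psi$, the number $r$ attached by Lemma \ref{lem:bounds} to the pair $\lambda_g\phi,\psi$ is the matrix coefficient
\begin{equation}\label{eq:coef}
r=\ip{\pi_g|f|^{\alpha/2}}{|f'|^{\alpha/2}}.
\end{equation}

\begin{proposition}\label{prop:null}
If the representation is null, then $\X$ is weakly-mixing.
\end{proposition}

\begin{proof}
Nullity means that $P=0$. Let $f,f'$ represent $\phi,\psi\in\Lin(\X)$. By \eqref{eq:upper}, \eqref{eq:coef} and Lemma \ref{lem:met},
\[
\Av_N\left|\Cov(\lambda_ge^{i\phi},e^{i\psi})\right|\leq2\Av_N\ip{\pi_g|f|^{\alpha/2}}{|f'|^{\alpha/2}}\longrightarrow0.
\]
Now apply Lemma \ref{lem:dense}.
\end{proof}

\begin{proposition}\label{prop:ergodic}
If $\X$ is ergodic, $\alpha<2$ and the representation has full support, then the representation is null.
\end{proposition}

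\begin{proof}
Fix $h\in G$ and put $\xi=|f_h|^{\alpha/2}$. Apply \eqref{eq:lower} to the pair $\lambda_gX_h,X_h$, for which $s=2\no{X_h}_\alpha^\alpha$ does not depend on $g$. By the Cauchy--Schwarz inequality, \eqref{eq:coef} and \eqref{eq:erg},
\[
\left(1-\tfrac\alpha2\right)\left(\Av_N\ip{\pi_g\xi}{\xi}\right)^2\leq se^s\Av_N\Cov(\lambda_g\cos X_h,\cos X_h)\longrightarrow0.
\]
By Lemma \ref{lem:met} the left-hand side tends to $(1-\frac\alpha2)\no{P\xi}^4$, so $P\xi=0$.

Suppose that $\nu\ll\mu$ is an invariant probability measure. Then $\xi$ is orthogonal to the invariant vector $\sqrt{d\nu/d\mu}$. Both functions are non-negative, so $\nu(f_h\neq0)=0$. This holds for every $h\in G$, and the countably many sets $\{f_h\neq0\}$ cover $\Omega$ modulo $\mu$. Hence $\nu(\Omega)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) are Propositions \ref{prop:null} and \ref{prop:ergodic}. A minimal representation has full support, so for it and for $\alpha<2$ we have the cycle
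\[
\text{null}\implies\text{weakly-mixing}\implies\text{ergodic}\implies\text{null}.\qedhere
\]
\end{proof}

Lemma \ref{lem:cos} and Theorem \ref{thm:ewm} were not used in this section.

\section{Groups that are not amenable}\label{sec:all}

Let $G$ now be any countable group. Sections \ref{sec:erg} and \ref{sec:spec} used just two facts about $\Av_N$: it is integration against a probability measure on $G$, and it satisfies Lemma \ref{lem:met}. A random walk supplies such averages on every countable group, by the following standard argument.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Choose a probability measure $p$ on $G$ that charges every element, and redefine $\Av_N$ as integration against $\frac1N\sum_{n=1}^Np^{*n}$. We first check Lemma \ref{lem:met}. For a unitary representation $\pi$ put $T=\sum_gp(g)\pi_g$, so that $\xi_N=\Av_N\pi_g\xi=\frac1N\sum_{n=1}^NT^n\xi$. Since $\no{T\xi_N-\xi_N}\leq2\no{\xi}/N$, every weak subsequential limit $\zeta$ satisfies $T\zeta=\zeta$. Then
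\[
\sum_{g\in G}p(g)\no{\pi_g\zeta-\zeta}^2=2\operatorname{Re}\ip{\zeta-T\zeta}{\zeta}=0,
\]
so $\zeta$ is invariant, and $\zeta=P\xi$ as before.

Consequently, Theorems \ref{thm:ewm} and \ref{thm:main} hold with ``weakly-mixing'' read as \eqref{eq:wm} for the new averages. It remains to see that \eqref{eq:wm} is equivalent to the ergodicity of the diagonal action. Let $Q$ be the projection onto the invariant vectors of $\lambda\otimes\lambda$ in $L^2(\PX\otimes\PX)$. By Lemma \ref{lem:met},
\begin{equation}\label{eq:diag}
\Av_N\left[\ip{\lambda_g\Phi}{\Psi}\ip{\lambda_g\Phi'}{\Psi'}\right]\longrightarrow\ip{Q(\Phi\otimes\Phi')}{\Psi\otimes\Psi'}.
\end{equation}
If \eqref{eq:wm} holds, the left-hand side tends to $\E\Phi\,\E\Phi'\,\overline{\E\Psi\,\E\Psi'}$. Product functions span a dense subspace, so $Q$ is the expectation and the diagonal action is ergodic. Conversely, suppose that $Q$ is the expectation. Taking $\Phi,\Psi$ of mean zero, $\Phi'=\overline\Phi$ and $\Psi'=\overline\Psi$ in \eqref{eq:diag} gives $\Av_N|\Cov(\lambda_g\Phi,\Psi)|^2\to0$, and \eqref{eq:wm} follows by the Cauchy--Schwarz inequality.
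\end{proof}

The last paragraph applies equally to Følner averages, so on amenable groups the two definitions of weak-mixing agree.

\end{document}
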